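\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mgn}{\Mbar_{g,n}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\pt}{[\mathrm{pt}]}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The rank of the kappa ring of $\Mgn$ in unbounded genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa_e(\Mgn)$ be the space of $e$-dimensional classes in the kappa subring of the Chow ring of $\Mgn$. We prove that its rank is asymptotic to
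\[
\frac{\binom{g+e}{e}\binom{n+2e-1}{e}}{(e+1)!}
\]
as $g+n\to\infty$. No relation between $g$ and $n$ is assumed, and the estimate is uniform for $1\le e\le (g+n)^c$, where $c>0$ is an absolute constant. In particular it applies to $\Mbar_g$. The case of fixed $g$ and $e$ is a theorem of Eftekhary and Setayesh.
\end{abstract}
\maketitle

\section{Introduction}

Let $\pi:\Mbar_{g,n+1}\to\Mgn$ be the map which forgets the last marking, and let $\kappa_i=\pi_*(\psi_{n+1}^{i+1})$. These classes generate the kappa ring, a subring of the tautological ring $R^*(\Mgn)$ inside the rational Chow ring $A^*(\Mgn)$. Lower indices denote dimension, so that $\kappa_e(\Mgn)$ is spanned by the kappa monomials of degree $3g-3+n-e$.

Eftekhary and Setayesh \cite{ES2} proved that if $g$ and $e$ are fixed and $n\to\infty$, the rank of $\kappa_e(\Mgn)$ is asymptotic to $\binom{g+e}{e}\binom{n+e}{e}/(e+1)!$. We remove the restriction on the genus and let $e$ grow as well. The formula has to be modified when $n$ is small. Set
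\[
T(g,n,e)=\frac{\binom{g+e}{e}\binom{n+2e-1}{e}}{(e+1)!}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $A$ such that for all $g,n\ge0$ and $e\ge 1$ with $(e+1)^{2A}\le g+n$,
\[
-\frac{(e+1)^A}{\sqrt{g+n}}\ \le\ \frac{\rank\kappa_e(\Mgn)}{T(g,n,e)}-1\ \le\ \frac{(e+1)^A}{g+n}.
\]
\end{theorem}

Thus for any $0<c<1/(2A)$ the rank is asymptotic to $T(g,n,e)$ as $g+n\to\infty$, uniformly for $1\le e\le(g+n)^c$. For curves without markings this reads
\[
\rank\kappa_e(\Mbar_g)\sim\binom{2e-1}{e}\frac{g^e}{e!\,(e+1)!},\qquad 1\le e\le g^c .
\]

Let $G$ be a stable graph. For a vertex $v$ write $g_v$ for its genus and $n_v$ for its valence, markings included, and let
\[
\xi_G:\prod_v\Mbar_{g_v,n_v}\longrightarrow\Mgn
\]
be the gluing map. The integral of a kappa class over the corresponding combinatorial cycle depends only on the multiset $\{(g_v,n_v)\}$, which we call the \emph{type} of $G$. To leading order, $T(g,n,e)$ is the number of types of trees with $e$ edges. Our lower bound uses only the integrals over these trees. Theorem~\ref{thm:main} therefore also holds for the image of the kappa ring in cohomology, and for the combinatorial kappa ring of \cite{ES1}, which is the quotient by the classes whose integrals over all boundary strata vanish.

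Call a class in $R_e(\Mgn)$ \emph{primitive} if it is $S_n$-invariant and its pull-back under $\xi_G$ is zero for every graph $G$ with one edge. Let $\Pi_e(g,n)$ be the space of primitive classes. For example, the tautological multiples of $\lambda_g\lambda_{g-1}$ on $\Mbar_g$ are primitive. The upper bound in Theorem~\ref{thm:main} comes from the following estimate, in which $g$, $n$ and $e$ are unrestricted.

\begin{theorem}\label{thm:primitive}
There is an absolute constant $A'$ such that for all stable $(g,n)$ and all $e\ge1$,
\[
\rank\Pi_e(g,n)\le (e+1)^{A'e}\,\big(\min\{g,n\}+1\big)^{e}\,(g+1)^{\lfloor 7e/8\rfloor}.
\]
\end{theorem}

Here is an outline of the two bounds. In cohomology, the primitive classes of small dimension are controlled by Harer stability. For the Chow ring we construct instead an endomorphism of $R_e(\Mgn)$ which factors through restrictions to the boundary, and so kills the primitive classes. Its kernel and cokernel have the same rank, and the cokernel can be estimated from a spanning set, without knowing all tautological relations. The spanning set is built by attaching elliptic tails to curves of small genus, a device also used in \cite{ES2}. This is done in Section~\ref{sec:primitive}.

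For the lower bound we show that there are few relations among the products of $e+1$ derivatives of the Witten--Kontsevich potentials. If one of $g$ and $n$ is much smaller than the other, this follows from the two-point function. In general a relation gives a polynomial solution of a functional equation, obtained from the formulas of \cite{BDY,EM}. We transform this equation so that one term has larger differential order than the others, and then bound the number of solutions by the degree of a determinant. This is done in Section~\ref{sec:independence}.

The exponent $c$ produced by the proof is small, and we do not determine the best one. The asymptotic formula fails in genus zero when $e$ is of order $n^{1/3}$ (Remark~\ref{rem:range}), so a power of $g+n$ is the right shape for its range. We leave the following open.

\begin{question}
Is the rank of $\kappa_e(\Mgn)$ asymptotic to $T(g,n,e)$ whenever $e^3=o(g+n)$?
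\end{question}

The kappa ring in genus zero was determined by Pandharipande \cite{P}, and its rank in genus one is computed in \cite{ES2}. The idea of counting types of graphs is due to Eftekhary and Setayesh \cite{ES1}. They proved the lower bound for fixed $g$ and $e$, and found the rank of the combinatorial kappa ring for $e=1$, $n>0$ in all genera. Explicit kappa relations of high degree in all genera are studied in \cite{KN,ABDKS}. We know of no earlier asymptotic formula for the rank when $e\ge2$ and the genus is unbounded.

\section{Combinatorial cycles and kappa functionals}\label{sec:background}

We work over $\C$, with rational Chow groups. The letter $C$ denotes an absolute constant which may change from line to line, and the constants in $O(\cdot)$ are absolute. When $g$, $n$ and $e\ge1$ are given we write
\[
m=e+1,\qquad N=g+n,\qquad \mu=\min\{g,n\},\qquad T=T(g,n,e).
\]

A \emph{decorated graph} is a class $\xi_{G*}(\prod_v\alpha_v)$ with $\alpha_v\in R_{d_v}(\Mbar_{g_v,n_v})$. We call $d_v$ the dimension of the vertex $v$. The following facts are used throughout.

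\begin{itemize}
\item[(T1)] \cite[Appendix A]{GP} The pull-back of a decorated graph $\xi_{G*}(\prod\alpha_v)$ under $\xi_H$ is a sum over the common degenerations of $G$ and $H$ in which every edge comes from $G$ or from $H$. An edge which comes only from $H$ lies inside a vertex $v$ of $G$, and acts by pulling $\alpha_v$ back to the boundary. A common edge contributes the factor $-\psi-\psi'$ formed from its two ends. The pull-back of a tautological class is a sum of products of tautological classes.
\item[(T2)] \cite{GP}, \cite[Proposition 2]{FP} The tautological ring is spanned by the decorated graphs in which $\alpha_v=1$ if $g_v=0$, and $\alpha_v$ is a monomial of degree less than $g_v$ in the $\psi$ and $\kappa$ classes if $g_v>0$. In the second case $d_v\ge 2g_v-2+n_v$.
\item[(T3)] \cite{GV} The degree map $R_0(\Mgn)\to\Q$ is an isomorphism.
\item[(T4)] \cite{Keel,Pet} For $g\le1$ the tautological ring is spanned by the classes of strata, and its intersection pairing is perfect.
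\end{itemize}

Let $\pt$ denote the tautological zero-cycle of degree one. By (T3), gluing point classes gives a point class, and every point class is a multiple of a graph whose vertices are trivalent and of genus zero. An \emph{elliptic tail} means the point class of $\Mbar_{1,1}$. For a marking $p$ let
\[
\sigma_p:R_j(\Mgn)\longrightarrow R_j(\Mbar_{g+1,n})
\]
be the operator which glues the point class of $\Mbar_{1,2}$ at $p$ and calls the free marking $p$ again. These operators commute.

Let $\mathcal A=\Q[u,s_1,s_2,\dots]$ and define
\[
\Omega_{g,n}=u^{2g-2+n}\exp\Big(\sum_{i\ge1}s_i\kappa_i\Big),\qquad F_{g,n}=\int_{\Mgn}\Omega_{g,n}\in\mathcal A .
\]
Let $K_e(g,n)\subset\mathcal A$ be the space of polynomials obtained by applying a linear form on $A_e(\Mgn)$ to the $e$-dimensional part of $\Omega_{g,n}$. Its dimension is the rank of $\kappa_e(\Mgn)$. The kappa classes are additive under gluing \cite{AC1}, so $\xi_G^*\Omega_{g,n}=\prod_v\Omega_{g_v,n_v}$. In particular $\prod_vF_{g_v,n_v}$ lies in $K_e(g,n)$ if $G$ has $e$ edges.

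\begin{lem}\label{lem:decomposition}
There are subspaces $I_j(h,k)\subset\mathcal A$, with $\dim I_0(h,k)=1$ and $\dim I_j(h,k)\le\rank\Pi_j(h,k)$ for $j\ge1$, such that
\[
K_e(g,n)\subset\sum_{G,\,(j_v)}\ \prod_v I_{j_v}(g_v,n_v).
\]
The sum is over the stable graphs $G$ for $\Mgn$ and the integers $j_v\ge0$ with $|E(G)|+\sum_v j_v=e$.
\end{lem}

\begin{proof}
Put $I_0=K_0$, which has dimension one by (T3). For $j\ge1$ let $K'$ be the sum of the spaces $\prod_vK_{j_v}(g_v,n_v)$ over the one-edge graphs for $\Mbar_{h,k}$, with $\sum j_v=j-1$. A kappa polynomial $P$ of degree $3h-3+k-j$ is obtained from $\Omega_{h,k}$ by applying a linear form on $\mathcal A$. This form annihilates $K_j(h,k)$ if and only if $P$ is zero in the Chow ring. If it annihilates $K'$, then $P$ is primitive. Hence $K_j(h,k)\cap K'$ has codimension at most $\rank\Pi_j(h,k)$ in $K_j(h,k)$. Let $I_j(h,k)$ be a complement. The inclusion follows by induction on $e$.
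\end{proof}

Call a sequence of $m$ pairs of integers $(g_i,n_i)$ \emph{admissible} if
\[
g_i\ge0,\qquad n_i\ge1,\qquad \sum g_i=g,\qquad\sum n_i=n+2e .
\]
There are $m!\,T$ admissible sequences. If all the pairs are stable, they form the type of a tree with $e$ edges. Indeed, we may choose positive integers $n_i'\le n_i$ with sum $2e$, and these are the vertex degrees of a tree. Put
\[
T_V(a,b)=\frac1{V!}\binom{a+V-1}{V-1}\binom{b-1}{V-1},\qquad\text{so that}\qquad T=T_m(g,n+2e).
\]

\begin{lem}\label{lem:count}
\emph{(a)} The number of multisets of $V$ pairs in $\Z_{\ge0}\times\Z_{\ge1}$ with sum $(a,b)$ is at most $\min\{T_V(a+V^2,b),\,T_V(a,b+V^2)\}$.

\emph{(b)} Write $d_i=3g_i-3+n_i$. Fix $i\ne j$, $\alpha\ge0$ and $\beta$. The proportion of admissible sequences with $d_j=\alpha d_i+\beta$ is at most $2e/N$.
\end{lem}

\begin{proof}
(a) Sort the pairs by one of the coordinates and add $0,1,\dots,V-1$ to that coordinate. This is an injection into the sets of $V$ distinct pairs with a fixed sum, and each such set has $V!$ orderings.

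(b) Suppose that $g\ge n$, and fix $n_1,\dots,n_m$. Under the given condition, $g_i+g_j$ determines $g_i$ and $g_j$. The proportion is thus at most $\binom{g+e-1}{e-1}/\binom{g+e}{e}=e/(g+e)$. If $g<n$, fixing the genera gives the bound $e/(n+e)$ in the same way.
\end{proof}

Write $\langle\tau_{i_1}\cdots\tau_{i_k}\rangle_g=\int_{\Mbar_{g,k}}\psi_1^{i_1}\cdots\psi_k^{i_k}$, and for stable $(g,n)$ let
\[
\Fcal_{g,n}=\sum_{k\ge0}\frac1{k!}\sum_{i_1,\dots,i_k\ge0}\langle\tau_0^n\tau_{i_1}\cdots\tau_{i_k}\rangle_g\,t_{i_1}\cdots t_{i_k}.
\]

\begin{lem}\label{lem:descendants}
There is a ring homomorphism $\mathcal A\to\Q[[t_0,t_1,\dots]]$ which sends every $F_{g,n}$ to $\Fcal_{g,n}$.
\end{lem}

\begin{proof}
Let $\sum_jc_jz^j=\exp(\sum_is_iz^i)$. Since $\kappa_i=\pi^*\kappa_i+\psi_{n+1}^i$ and $\kappa_0=2g-2+n$, we have $F_{g,n+1}=\partial F_{g,n}$ for the derivation
\[
\partial=u\Big(c_1u\frac{\partial}{\partial u}+\sum_{j\ge1}c_{j+1}\frac{\partial}{\partial s_j}\Big).
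\]
Faber's formula \cite{AC1} expresses the push-forward of $\prod_{a=1}^k\psi_{n+a}^{i_a+1}$ to $\Mgn$ as a sum over $S_k$, in which a cycle of a permutation contributes the kappa class indexed by the sum of its $i_a$. Thus the substitution $\iota$ defined by
\[
\log u+\sum_{i\ge1}s_iz^i=-\log\Big(1-\sum_{i\ge1}t_iz^{i-1}\Big)
\]
sends $F_{g,n}$ to $\Fcal_{g,n}|_{t_0=0}$. The required homomorphism is $\iota\circ\exp(t_0\partial)$.
\end{proof}

\section{Tautological classes which vanish on the boundary}\label{sec:primitive}

\subsection{Forgetting the markings}
We first reduce to $n\le g+1$. The argument decomposes a diagonal, in the manner of \cite{BS}, by means of a Chern class vanishing of the kind used in \cite{F}.

\begin{lem}\label{lem:markings}
Let $e\ge1$. If $g\le1$ then $\Pi_e(g,n)=0$. If $g\ge2$ and $n\ge g+2$, then $\pi_*:\Pi_e(g,n)\to\Pi_e(g,n-1)$ is injective.
\end{lem}

\begin{proof}
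The first claim follows from (T4). Let $g\ge2$. The map $\pi_*$ preserves primitive classes, because $\xi_G^*\pi_*$ factors through the pull-backs to the graphs obtained by adding a marking to $G$.

Let $W=\Mod_{g,n}\times_{\Mbar_g}\Mgn$. It carries a family $\varpi$ of smooth curves of genus $g$, with disjoint sections $x_1,\dots,x_n$ from the first factor and sections $y_1,\dots,y_n$ from the second. Put $\mathcal E=\mathcal O(\sum y_j)$ and $\ell_i=c_1(x_i^*\mathcal E)$. The canonical section of $\bigoplus x_i^*\mathcal E$ vanishes exactly where $y$ is a permutation of $x$, and it vanishes there transversally. So $\ell_1\cdots\ell_n$ is the sum of the graphs of the $n!$ permutations.

The line bundle $\mathcal E(-2x_1-x_2-\dots-x_n)$ has degree $-1$ on the fibres. Its $R^1\varpi_*$ is therefore a vector bundle of rank $g$, with class
\[
-R\varpi_*\mathcal E+x_1^*(\mathcal E\otimes\omega_\varpi)+\sum_{i=1}^nx_i^*\mathcal E
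\]
in $K$-theory. Its total Chern class has the form $\beta\prod_{i\ge2}(1+\ell_i)$, where $\beta=1+\cdots$ does not involve $x_2,\dots,x_n$. The part of degree $n-1>g$ is zero. Hence $\ell_1\cdots\ell_n$ is a sum of classes each of which is pulled back under a map forgetting one of the $x_i$.

Push this identity forward along the finite map $W\to\Mod_{g,n}\times\Mgn$, and apply flat base change and the localization sequence. On $\Mgn\times\Mgn$ we obtain
\[
\sum_{\tau\in S_n}[\mathrm{graph}(\tau)]=\sum_i(\pi_i\times\mathrm{id})^*\eta_i+\sum_G(\xi_G\times\mathrm{id})_*\eta_G
\]
for some Chow classes $\eta_i$ and $\eta_G$. Here $\pi_i$ forgets the $i$-th marking and $G$ runs over the one-edge graphs. Apply these correspondences to a primitive class $z$ with $\pi_*z=0$. The left side gives $n!\,z$ and the right side gives zero.
\end{proof}

\subsection{Moving the genus across a vertex}
The next lemma is a version in families of the nilpotence of the difference of two points of a curve \cite{Voe,Voi}.

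\begin{lem}\label{lem:nilpotent}
Let $h\ge1$, let $p\neq q$ be markings of $\Mbar_{h,k}$ and let $\alpha\in R_j(\Mbar_{h,k})$. Then $(\sigma_p-\sigma_q)^{5h}\alpha$ is obtained by attaching $5h$ elliptic tails to a linear combination of decorated graphs for $\Mbar_{h,k+5h}$, in which every vertex has genus less than $h$ or dimension less than $j$.
\end{lem}

\begin{proof}
On each moduli space of genus $h$, let $\mathcal I$ be the ideal of the tautological ring spanned by the decorated graphs with no vertex of genus $h$. Let $\mathcal N$ be spanned by $\mathcal I$ and by the decorated graphs which have a genus zero vertex of positive dimension. Let $\delta_{0,S}$ be the divisor of curves with a rational tail carrying the markings $S$, and put
\[
D_{ab}=\sum_{S\ni a,b}\delta_{0,S}\quad(a\neq b),\qquad D_{aa}=-\psi_a+\sum_{S\ni a}\delta_{0,S}.
\]
These classes are pulled back from $\Mbar_{h,2}$ and $\Mbar_{h,1}$ respectively. On a graph with a vertex of genus $h$ they come from that vertex alone. Thus $\mathcal N$ is preserved by multiplication by $D_{ab}$. It is also preserved by forgetful pull-backs.

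Let $\varepsilon_a$ be basis vectors indexed by the markings, and define a bilinear form by $(\varepsilon_a,\varepsilon_b)=D_{ab}$. For an integer vector $x=\sum x_a\varepsilon_a$ with $\sum x_a=0$,
\[
(x,x)=-\sum_a x_a^2\psi_a+\sum_S\Big(\sum_{a\in S}x_a\Big)^2\delta_{0,S}.
\]
Clader and Janda \cite{CJ} proved that Pixton's double ramification class for $x$ vanishes in the Chow ring in all degrees greater than $h$. Modulo $\mathcal I$ this class is $\exp(-(x,x)/2)$. Hence $(x,x)^{h+1}\in\mathcal I$.

Put $y=\varepsilon_p-\varepsilon_q$. From $4(x,y)=(x+y,x+y)-(x-y,x-y)$ we get $(x,y)^{2h+1}\in\mathcal I$. By polarization, any product of $2h+1$ classes $(x,y)$, for various $x$ of sum zero, lies in $\mathcal I$. Let $l$ run over the $5h$ new markings. We have
\[
D_{lp}-D_{lq}=(\varepsilon_l-\varepsilon_q,y)+(\varepsilon_q,y),
\]
and $(\varepsilon_q,y)^{3h}=0$ because $\dim\Mbar_{h,2}=3h-1$. It follows that $\prod_l(D_{lp}-D_{lq})\in\mathcal I$.

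Finally let $\pi_l$ forget $l$, and let $\imath_{lp}$ be its section at $p$. For any tautological class $\beta$,
\[
D_{lp}\,\pi_l^*\beta\equiv \imath_{lp*}\beta\pmod{\mathcal N},
\]
since in the terms $\delta_{0,S}\,\pi_l^*\beta$ with $|S|\ge3$ the marking $l$ moves on the rational tail. Adding the new markings one at a time, we find that $\prod_l(\imath_{lp*}-\imath_{lq*})\alpha$ is congruent modulo $\mathcal N$ to a multiple of $\prod_l(D_{lp}-D_{lq})$. So it lies in $\mathcal N$. Attaching an elliptic tail at $l$ turns $\imath_{lp*}$ into $\sigma_p$, and the lemma follows.
\end{proof}

\subsection{Links}
Consider $\Mbar_{h,2}$ with markings $p,q$, for $h=3,4$. By Canning and Larson \cite{CL}, the cycle class map is an isomorphism for these two spaces and all their classes are tautological. For $0<b<h$ let $\delta_b$ be the divisor whose node separates $p$ from $q$, with genus $b$ on the side of $p$. Put $\delta_0=-\psi_p$ and $\delta_h=-\psi_q$. The classes $\delta_0,\dots,\delta_h$, together with $\kappa_1$ and the remaining boundary divisors, form a basis of $H^2$ \cite{AC2}.

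For $0\le b\le3$ let $\gamma_b\in R_1(\Mbar_{3,2})$ be the member of the dual basis which corresponds to $\delta_b$. Exchanging $p$ and $q$ takes $\gamma_b$ to $\gamma_{3-b}$. Pulling back the divisors shows that $\sigma_p\gamma_b$ and $\sigma_q\gamma_{b+1}$ are both dual to $\delta_{b+1}$ on $\Mbar_{4,2}$. They are therefore equal, and
\begin{equation}\label{eq:slide}
\sigma_p^b\gamma_0=\sigma_q^b\gamma_b,\qquad 0\le b\le3 .
\end{equation}

\begin{defn}
A \emph{link} in a decorated graph is a vertex of genus $3$, with two half-edges and no markings, decorated by one of the classes $\gamma_b$. Let $J^i$ be the span of the decorated graphs with at least $i$ links.
\end{defn}

We need one class in the span of the $\gamma_b$ which comes from genus zero. Let $\eta$ be the fundamental class of $\Mbar_{0,4}$, with markings $p,q,1,2$, and put
\[
\gamma=\imath_{3q*}\eta-\imath_{3p*}\eta\in A_1(\Mbar_{0,5}),\qquad\text{so that}\qquad\int_\gamma\psi_p=1 .
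\]
Attaching elliptic tails at $1,2,3$ gives a class of the form $(\sigma_q-\sigma_p)\eta'$ on $\Mbar_{3,2}$. The basis divisors other than the $\delta_b$ have the same degree on $\sigma_p\eta'$ and on $\sigma_q\eta'$. So this class is a linear combination of $\gamma_0,\dots,\gamma_3$.

Let $R_j(g,n,r)$ be the space of coinvariants of $R_j(\Mbar_{g,n+r})$ under the permutations of the first $n$ markings. We call these markings \emph{free} and the other $r$ \emph{distinguished}.

\begin{lem}\label{lem:rational}
Let $j\ge1$. The strata all of whose vertices have genus zero span a subspace of $R_j(g,n,r)/J^1$ of rank at most
\[
(j+1)^{C(j+r)}(n+1)^j(g+1)^{\lfloor j/2\rfloor}.
\]
\end{lem}

\begin{proof}
In such a stratum, the vertices of valence greater than three have total valence at most $4j$. Each maximal connected subgraph of trivalent vertices represents a point class. It may be replaced by a trivalent tree with elliptic tails attached, or by a single elliptic tail. After this replacement the graph without its tails has first Betti number $l\le4j$. So the stratum comes from $A_j(\Mbar_{0,k})$, where $k=n+r+2l+(g-l)$, by gluing $l$ pairs of markings and attaching $g-l$ elliptic tails.

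We choose a convenient basis of $A_j(\Mbar_{0,k})$. Select one marking as a root. For a vertex $v$ of a stable tree, let $\psi_v$ be the cotangent class at the special point of $v$ which leads to the root. Let $S_v$ be the set of non-root markings whose path to the root passes through $v$. Write $D_S$ for the boundary divisor cutting off $S$, or for $-\psi_{\rm root}$ if $S$ consists of all the non-root markings. By \cite{Yuz}, a basis of $A^j(\Mbar_{0,k})$ is given by the monomials $\prod_vD_{S_v}^{k_v}$. They are indexed by stable trees and integers $0\le k_v\le n_v-3$ with sum $j$, where $k_v\ge1$ unless $v$ carries the root.

For each such datum choose any classes $\beta_v\in A_{k_v}(\Mbar_{0,n_v})$ with $\int_{\beta_v}\psi_v^{k_v}\ne0$. We claim that the trees decorated by the $\beta_v$ form a basis of $A_j(\Mbar_{0,k})$. The pull-back of $D_S$ to a tree is a sum of classes on vertices $v$ with $S\subset S_v$, and the summand with $S=S_v$ is $-\psi_v$. Consequently the intersection matrix of the monomials with the decorated trees is triangular with respect to $\sum k_v|S_v|$, and its diagonal entries are non-zero. This proves the claim.

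Suppose that $v$ does not carry the root, that $k_v=1$, and that at least five markings of $v$ are to receive tails. We then take for $\beta_v$ the class $\gamma$, formed with three of those markings and with $p$ leading to the root, glued at $q$ to a point class. With this choice the decorated tree maps into $J^1$. At all other vertices we take $\beta_v=\psi_v^{n_v-3-k_v}$.

It remains to count the trees with no vertex of the first kind, up to permutations of the free markings and of the tails. They have at most $j+1$ vertices. There are at most $(j+1)^{C(j+r)}$ choices for $l$, the shape of the tree, the $k_v$, and the positions of the root, the distinguished markings and the glued markings. The free markings can be distributed in at most $(n+1)^j$ ways. At most $j/2$ vertices, other than the one carrying the root, receive more than four tails. This gives the bound.
\end{proof}

\begin{prop}\label{prop:modlinks}
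For $j\ge1$,
\[
\rank R_j(g,n,r)/J^1\le (j+r+1)^{C(j+r)}(n+1)^j(g+1)^{\lfloor 3j/4\rfloor}.
\]
\end{prop}

\begin{proof}
Consider the generators in (T2). A \emph{region} of a generator is a connected component of the subgraph spanned by its genus zero vertices. A region is \emph{rigid} if it has dimension zero, in which case it represents a point class.

Attach to a decorated graph the multiset of pairs $(g_v,d_v)$ with $g_v>0$. Order the pairs lexicographically, and order the multisets by comparing their largest elements first. Rewriting a decorated graph by means of (T2) does not increase this multiset.

Suppose that a vertex $v$ of positive genus is adjacent to two different rigid regions, both of genus greater than $5j$. Note that $g_v\le j$ by (T2). By Lemma~\ref{lem:nilpotent}, modulo generators with a smaller multiset, our generator is a combination of generators of the same shape in which some genus has moved from one of these regions to the other. We may choose the direction. Numbering the regions and always moving genus to the earlier one makes the process terminate. So $R_j(g,n,r)$ is spanned by the generators in which every vertex of positive genus is adjacent to at most one rigid region of genus greater than $5j$.

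Take such a generator. Suppose that it has $k$ vertices of positive genus and $a$ regions, and let $j'$ be the total dimension of the regions. Let $a'$ be the number of regions which are not rigid or have genus greater than $5j$. If $k=0$, then $a=a'=1$. Let $k\ge1$. We have $n_v\le d_v$ whenever $g_v>0$, so connectedness gives
\[
a'-1\le a-1\le\sum_{g_v>0}(n_v-1)\le j-j'-k .
\]
We also have $a'\le k+j'$. Adding the two bounds for $a'$, we find in all cases
\[
a-1\le j-j',\qquad a'-1\le\min\{j/2,\ j-j'\}.
\]

The vertices of positive genus have total genus, total valence and total degree of decoration at most $j$ each. Hence there are at most $(j+r+1)^{C(j+r)}$ choices for these vertices and their decorations, the graph with the regions contracted, the dimensions of the regions, the positions of the distinguished markings, and the genera which are bounded by $5j$. The free markings and the remaining genus can be distributed among the regions in at most
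\[
(n+1)^{j-j'}(g+1)^{\min\{\lfloor j/2\rfloor,\,j-j'\}}
\]
ways. Now apply Lemma~\ref{lem:rational} to each region which is not rigid. The total exponent of $n+1$ is at most $j$. That of $g+1$ is an integer not exceeding $\min\{j/2,j-j'\}+j'/2\le3j/4$.
\end{proof}

\subsection{An operator which kills the primitive classes}
Consider the pairs $(H,w)$, where $H$ is a stable graph for $\Mgn$ with $k\ge1$ edges, every edge joins the vertex $w$ to some other vertex, and $g_w>3k$. Let $\beta_w\in R_k(\Mbar_{g_w,n_w})$ be obtained from a point class of genus $g_w-3k$ by attaching a copy of $\gamma_0$, along its marking $q$, at each of the $k$ half-edges. Let $\mathrm{pr}$ be the projection of $\prod_v\Mbar_{g_v,n_v}$ which omits the factor of $w$. Define
\[
L(z)=\sum_{(H,w)}\xi_{H*}\big(\beta_w\times \mathrm{pr}_*\xi_H^*z\big).
\]
This is an $S_n$-equivariant endomorphism of $R_e(\Mgn)$, and it vanishes on $\Pi_e(g,n)$.

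A decorated graph with $i$ chosen links can be described by a connected graph $\Gamma$ with $i$ edges, which we call a \emph{linked graph}. Its edges are the chosen links. Its vertices are the connected pieces left when these links are removed, each carrying a tautological class. Where two ends of links are joined directly we insert an empty vertex, of genus zero and dimension zero. A vertex of $\Gamma$ is \emph{good} if it has dimension zero, is incident to no loop or multiple edge, and has $k\ge1$ edges and genus greater than $3k$.

\begin{lem}\label{lem:triangular}
Let $z$ be the class of a linked graph with $i$ edges. Then $L(z)\equiv\lambda z$ modulo $J^{i+1}$ for some $\lambda\ge0$. If the graph has a good vertex, we can take $\lambda>0$.
\end{lem}

\begin{proof}
Fix $(H,w)$ with $k$ edges. Expand $\xi_H^*z$ by (T1), and expand also the factors $-\psi-\psi'$. In each term, every edge of $H$ acts on exactly one vertex of the decorated graph, by a pull-back to the boundary or by $-\psi$.

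Suppose that fewer than $k$ of the $i$ links are acted on. If an untouched link lies in $w$, then $\mathrm{pr}_*$ kills the term, because the class on $w$ has positive dimension. Otherwise at least $i-k+1$ links survive, and $\beta_w$ adds $k$ more. The term then lies in $J^{i+1}$.

In the remaining terms the $k$ edges act on $k$ different links, and turn each of them into a tautological zero-cycle. By (T3) and the definition of $\gamma_b$, such a zero-cycle vanishes unless $\gamma_b$ is acted on by $\delta_b$. In that case it has positive degree. Moreover $\mathrm{pr}_*$ kills the term unless the class on $w$ has dimension zero. So $w$ consists of a single zero-dimensional vertex $v$ of $\Gamma$, together with the inner parts of the $k$ links incident to $v$.

Orient these links so that $q$ is on the side of $v$, and let them be $\gamma_{b_1},\dots,\gamma_{b_k}$. Up to a positive factor, the term is obtained from $z$ by replacing each $\gamma_{b_a}$ with $\sigma_p^{b_a}\gamma_0$, and lowering the genus of $v$ by $\sum b_a$, to $g_w-3k\ge1$. By \eqref{eq:slide} this is $z$ again.

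Finally, let $v$ be good. Cutting each link $\gamma_b$ at $v$ along $\delta_b$ gives $k$ distinct nodes. They define a pair $(H,w)$ for which a term of the last kind occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
Identify $S_n$-invariants with coinvariants. The rank of $\Pi_e(g,n)$ is at most that of the kernel of $L$ on $R_e(g,n,0)$, which equals the rank of its cokernel.

Choose representatives of a basis for each of the spaces in Proposition~\ref{prop:modlinks}. The quotient $J^i/J^{i+1}$ is spanned by the linked graphs with $i$ edges whose vertices carry point classes or these representatives. We have $J^{e+1}=0$ in dimension $e$. By Lemma~\ref{lem:triangular} and descending induction on $i$, the cokernel of $L$ is spanned by those of these graphs which have no good vertex.

Consider such a graph with $i$ edges and first Betti number $b$. It has $i+1-b$ vertices, of total dimension $e-i$. Let $a$ be the number of vertices which have positive dimension or are incident to a loop or a multiple edge. All the other vertices have genus at most $6e$. We have $a-1\le i-b$ and $a\le e-i+2b$, whence
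\[
a-1\le\min\{i,\ (e+i)/3\}.
\]
There are at most $m^{Ce}$ choices for the shape of the graph, its links, the dimensions of its vertices and the bounded genera. The markings can be distributed in at most $(n+1)^i$ ways, and the remaining genus in at most $(g+1)^{\max\{a-1,0\}}$ ways. Proposition~\ref{prop:modlinks} bounds the number of choices for the classes on the vertices. Since
\[
\min\Big\{i,\ \frac{e+i}3\Big\}+\frac{3(e-i)}4\le\frac{7e}8,
\]
we obtain $\rank\Pi_e(g,n)\le m^{Ce}(n+1)^e(g+1)^{\lfloor7e/8\rfloor}$. By Lemma~\ref{lem:markings} we may replace $n$ by $\min\{n,g+1\}$ in this bound.
\end{proof}

\section{Independence of the tree cycles}\label{sec:independence}

Let $\varrho$ be the dimension of the span of the products $\prod_{i=1}^m\Fcal_{g_i,n_i}$, taken over the admissible sequences of stable pairs. By Lemma~\ref{lem:descendants}, the integrals over trees with $e$ edges span a space of linear forms on $\kappa_e(\Mgn)$ of dimension at least $\varrho$. In this section we bound $\varrho$ from below.

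\subsection{The $k$-point functions}
Write $p_j=\sum_ax_a^j$, and put
\[
W_h(x_1,\dots,x_k)=\sum_{i_1,\dots,i_k}\langle\tau_{i_1}\cdots\tau_{i_k}\rangle_h\,x_1^{i_1}\cdots x_k^{i_k},
\]
with the usual convention that $W_0=p_1^{k-3}$ also for $k=1,2$. The string equation gives
\begin{equation}\label{eq:string}
\prod_{a=1}^k\Big(\sum_ix_a^i\frac{\partial}{\partial t_i}\Big)\Fcal_{h,l}\,\Big|_{t=0}=p_1^{\,l}\,W_h(x_1,\dots,x_k).
\end{equation}
Let
\[
\DD_a=2\frac{\partial}{\partial x_a}+\frac1{x_a},\qquad \Delta_k=\prod_{1\le a<b\le k}(\DD_a-\DD_b).
\]
The operator $\Delta_k$ commutes with multiplication by $p_1$. Under the correspondence $x^i\leftrightarrow(2i+1)!!\,z^{-2i-2}$ for $i\in\Z$, the operator $\DD$ becomes multiplication by $z^2$. Hence $\Delta_k$ is injective on Laurent polynomials.

The next lemma is due to Eynard and Mitsios \cite{EM}. We recall its short derivation.

\begin{lem}\label{lem:EM}
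For each $k\ge1$ there are rational functions $L_{k,l}(x_1,\dots,x_k)$, $0\le l\le Ck^2$, such that for every $h$
\[
\Delta_kW_h=\sum_{l\le h}L_{k,l}\,\frac{(p_3/24)^{h-l}}{(h-l)!}.
\]
The product of $L_{k,l}$ with $\prod_ax_a^{k+1}\prod_{a<b}(x_a+x_b)$ is a polynomial of degree $O(k^2)$. For $k=2$ the formula reads
\begin{equation}\label{eq:twopoint}
x_1x_2\,\Delta_2W_h=\frac{x_2-x_1}{x_1+x_2}\cdot\frac{(x_1^3+x_2^3)^h}{24^h\,h!}.
\end{equation}
\end{lem}

\begin{proof}
For $k=1$ and $k=2$, the formulas of Witten and Dijkgraaf (see \cite{EM}) say that $\sum_hW_h$ equals
\[
\frac{\exp(p_3/24)}{p_1^2}\qquad\text{and}\qquad \frac{\exp(p_3/24)}{p_1}\sum_{i\ge0}\frac{(x_1x_2p_1/4)^i}{(2i+1)!!}
\]
respectively. In the variables $p_1$ and $w=x_1x_2$ we have $\Delta_2=(x_2-x_1)(2\,\partial/\partial w+1/w)$, and \eqref{eq:twopoint} follows.

For $k\ge3$, Bertola, Dubrovin and Yang \cite{BDY} proved that $\sum_hW_h$ corresponds to
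\[
-\frac1k\sum_{\tau\in S_k}\frac{\operatorname{Tr}\big(M(z_{\tau(1)})\cdots M(z_{\tau(k)})\big)}{\prod_{a\in\Z/k}\big(z_{\tau(a)}^2-z_{\tau(a+1)}^2\big)},
\]
where the matrix $M(z)$ corresponds to
\[
\exp(x^3/24)\begin{pmatrix}-1/2&-x^{-1}\\ x/4+x^{-2}&1/2\end{pmatrix}.
\]
Applying $\Delta_k$ clears the denominators. So $\Delta_k\sum_hW_h$ is $\exp(p_3/24)$ times a Laurent polynomial of degree $O(k^2)$, with poles of order less than $k$. Separating the homogeneous components gives the claim.
\end{proof}

\subsection{Small genus or few markings}

\begin{prop}\label{prop:lopsided}
We have $\varrho\ge T\big(1-Ce^3(\mu+e)/N\big)$.
\end{prop}

\begin{proof}
Put $\nu=\mu+e$. For $d\ge1$ let $U_d$ be the span of the series $\Fcal_{h,k}$ with
\[
h\le g,\qquad 1\le k\le n+2e,\qquad 3h-3+k=d .
\]
These series have no constant term. Their only linear monomial is $t_{d+1}$, and their quadratic monomials are the $t_at_b$ with $a+b=d+2$. We claim that every non-trivial combination of them contains a monomial $t_at_b$ with $|a-b|=O(\nu)$.

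Encode the quadratic part of the combination as a polynomial $\Phi(x_1,x_2)$ by \eqref{eq:string}. By \eqref{eq:twopoint}, $x_1x_2\Delta_2\Phi$ is a non-trivial combination of the linearly independent polynomials
\[
(x_2-x_1)(x_1+x_2)^{k-1}(x_1^3+x_2^3)^h .
\]
It therefore equals $Q\cdot(x_1^s+x_2^s)^M$ for some $M\ge0$, where $Q\neq0$ is homogeneous of degree $O(\nu)$. Here $s=1$ if $g\le n$, and $s=3$ otherwise.

Group the terms according to the exponent of $x_1$ modulo $s$. Some group is a monomial times a non-zero binary form in $x_1^s,x_2^s$ which has degree $M+O(\nu)$ and is divisible by $(x_1^s+x_2^s)^M$. A non-zero polynomial with a non-zero root of multiplicity $M$ has more than $M$ terms. So only $O(\nu)$ coefficients of this form vanish, and it has a non-zero coefficient within $O(\nu)$ of the middle. The operator $x_1x_2\Delta_2$ changes exponents by at most one, and the claim follows.

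Order the monomials $t_{i_1}\cdots t_{i_k}$ first by $k$, then by $\sum i_a^2$, and then lexicographically. The least monomial of a product of series is the product of their least monomials. Choose a basis of $U_d$ whose members have distinct least monomials. By the claim, each of these monomials is either $t_{d+1}$, or $t_at_b$ with $a,b=d/2+O(\nu)$.

Call $d_1,\dots,d_m$ \emph{separated} if the $2m$ numbers $d_i$ and $d_i/2$ are positive and at mutual distances greater than $C_0\nu$, for a sufficiently large absolute constant $C_0$. Consider a product of basis elements of $U_{d_1},\dots,U_{d_m}$ with separated $d_i$. In its least monomial, two indices come from the same factor exactly when they differ by less than $C_0\nu/2$. So the least monomial determines the factors, and all these products are linearly independent.

It follows that the products $\prod\Fcal_{g_i,n_i}$ are linearly independent as the type ranges over those for which the numbers $3g_i-3+n_i$ are separated. An admissible sequence which is not separated satisfies one of $O(e^2\nu)$ equations $d_j=\alpha d_i+\beta$ with $\alpha\in\{0,1,2\}$. Lemma~\ref{lem:count}(b) completes the proof.
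\end{proof}

\subsection{Large genus and many markings}
Let $P$ be a holomorphic map from a smooth germ to an affine space $B$. An \emph{operator along $P$} is a map
\[
f\longmapsto\sum_\omega q_\omega\cdot(\partial^\omega f)\circ P,
\]
where $f$ is a function on $B$, the sum is over finitely many multi-indices, and the $q_\omega$ are functions on the germ. Its order and symbol are defined as usual. Applying a vector field $\theta$ to the result gives a new operator along $P$, whose order is larger by at most one. If $P_*\theta\neq0$, the symbol is multiplied by the linear form $P_*\theta$. If $P_*\theta=0$, then $\theta$ only differentiates the coefficients, and the order does not increase.

\begin{prop}\label{prop:balanced}
If $\mu\ge m^3$, then $\varrho\ge T(1-m^C/\mu)$.
\end{prop}

\begin{proof}
We use only the admissible sequences in which every $3g_i-3+n_i$ is positive, so that the $\Fcal_{g_i,n_i}$ have no constant term. By Lemma~\ref{lem:count}(b) they give at least $T(1-O(e^2/N))$ types. To a relation $\sum c\prod_i\Fcal_{g_i,n_i}=0$, whose coefficients $c$ are symmetric in the pairs, attach the polynomial
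\[
f(a,b)=\sum c\prod_{i=1}^m\frac{a_i^{n_i}b_i^{g_i}}{24^{g_i}\,g_i!}.
\]
It is symmetric in the pairs $(a_i,b_i)$ and bihomogeneous of bidegree $(n+2e,g)$. Let $\mathcal R$ be the complex span of these polynomials. We must show that $\dim\mathcal R\le m^CT/\mu$.

\smallskip\noindent
\emph{Step 1: a functional equation.}
Take $3m$ variables. Call $x_1,\dots,x_{2m}$ \emph{main} and the remaining ones \emph{auxiliary}. Let $I$ run over the partitions of the variables into $m$ non-empty blocks $I_1,\dots,I_m$, with one numbering of the blocks chosen for each partition. Define a map $P_I$ by
\[
a_i=p_1(x_{I_i}),\qquad b_i=p_3(x_{I_i}).
\]
Call $I$ \emph{balanced} if each block contains two main variables. Let $I^0$ be the balanced partition with blocks $\{2i-1,\,2i,\,2m+i\}$.

By \eqref{eq:string} and the Leibniz rule, a relation gives
\[
\sum_I\ \sum c\prod_ip_1(x_{I_i})^{n_i}W_{g_i}(x_{I_i})=0 .
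\]
Apply $\Delta_{3m}$. In the term of $I$, apply first the factors $\DD_a-\DD_b$ with $a,b$ in the same block. By Lemma~\ref{lem:EM}, this turns the term into
\[
\Big(\prod_i\sum_lL_{|I_i|,l}(x_{I_i})\,\Big(24\frac{\partial}{\partial b_i}\Big)^l\Big)f,\qquad\text{evaluated at }P_I(x).
\]
Then apply the other factors, and multiply by a common denominator $\prod_a x_a^{Cm}\prod_{a<b}(x_a+x_b)^{Cm}$. We obtain
\begin{equation}\label{eq:functional}
\sum_I\Lcal_If=0\qquad\text{for all }f\in\mathcal R,
\end{equation}
where $\Lcal_I$ is an operator along $P_I$ with polynomial coefficients. Its order and the degrees of its coefficients are at most $m^C$. Since $\Delta_{3m}$ is injective, $\Lcal_{I^0}f_0\ne0$ for the monomial $f_0$ of any one of our sequences.

Choose a general point $o$ whose main coordinates are distinct positive numbers and whose auxiliary coordinates are zero. Let $Y$ be the germ at $o$ of the level set of $(p_1,p_3)$, taken in all $3m$ variables. Let $Z\subset Y$ be the locus where the auxiliary variables vanish. Both germs are smooth. All the $P_I$ map $Y$ to the same affine space
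\[
B=\Big\{\sum a_i=p_1(o),\ \ \sum b_i=p_3(o)\Big\}
\]
of dimension $2e$, and $P_{I^0}:Z\to B$ is a local isomorphism.

By the two Euler relations, the derivatives of a bihomogeneous polynomial at points of $B$ can be written in terms of derivatives along $B$. We may thus regard \eqref{eq:functional} as an equation on $Y$ for $f|_B$, with operators along $P_I:Y\to B$ and with bounds of the same form $m^C$. As $o$ is general, $\Lcal_{I^0}f_0$ is not zero on $Y$. So we still have $\Lcal_{I^0}\ne0$.

\smallskip\noindent
\emph{Step 2: making one term dominant.}
For a triple $S=\{a,b,c\}$ of variables put
\[
\theta_S=(x_b^2-x_c^2)\frac{\partial}{\partial x_a}+(x_c^2-x_a^2)\frac{\partial}{\partial x_b}+(x_a^2-x_b^2)\frac{\partial}{\partial x_c}.
\]
This vector field kills $p_1(x_S)$ and $p_3(x_S)$. It is therefore tangent to $Y$, and $P_{I*}\theta_S=0$ if $S$ lies in one block of $I$. We apply such fields to \eqref{eq:functional}, keeping the name $\Lcal_I$ for the new operators.

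Let $q\neq0$ be a coefficient of top order of $\Lcal_{I^0}$. The germ $Y$ lies on a variety of degree at most $3$ and of the same dimension. By B\'ezout's theorem, $q|_Y$ vanishes along $Z$ to order at most $3\deg q$. The $m$ fields attached to the blocks of $I^0$ span the normal directions to $Z$ in $Y$, and they only differentiate the coefficients of $\Lcal_{I^0}$. After applying at most $3\deg q$ of them, the symbol of $\Lcal_{I^0}$ does not vanish identically on $Z$.

Now choose $k\le m^C$ larger than the orders of all the $\Lcal_I$. Consider the triples $S$ which consist of two main variables and one auxiliary variable and are not blocks of $I^0$. Let $M$ be their number, and apply $\prod_S\theta_S^{\,k}$ in any order.

For each of these triples, some block $I^0_i$ contains exactly one element of $S$. The derivative of $p_1(x_{I^0_i})$ along $\theta_S$ is then a difference of the squares of the other two, which is not zero at $o$. Hence $\Lcal_{I^0}$ now has order at least $Mk$, and its symbol is still non-zero on $Z$. On the other hand, a balanced partition $I\ne I^0$ has a block which contains one of these triples. So $\Lcal_I$ has order less than $Mk$. All orders and degrees remain bounded by $m^C$. We now restrict the equation to $Z$.

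\smallskip\noindent
\emph{Step 3: removing the unbalanced terms.}
Let $\mathcal D$ be the ring of differential operators on $Z$ with coefficients in the field $\mathcal K$ of meromorphic germs. If $I$ is not balanced, some block of $I$ contains a triple $S$ of main variables. The field $\theta_S$ is tangent to $Z$. Moreover $\Lcal_If$ is a combination of the monomials in $x_S$ of degree at most $m^C$, with coefficients killed by $\theta_S$.

Let $\delta$ be the number of these monomials, and arrange them in a vector in $\mathcal K^\delta$. The images of this vector under $1,\theta_S,\dots,\theta_S^{\delta}$ are linearly dependent. So there is a non-zero $\mathcal Q_S\in\mathcal D$, of order at most $\delta$, which kills $\Lcal_If$ for all $f$ and all $I$ having $S$ inside a block.

The operators of order at most $R$ form a $\mathcal K$-space of dimension $\binom{R+2e}{2e}$. In it, the left multiples of $\mathcal Q_S$ have codimension at most
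\[
\binom{R+2e}{2e}-\binom{R-\delta+2e}{2e}\le\frac{2e\delta}{R}\binom{R+2e}{2e}.
\]
Taking $R=2e\delta\binom{2m}{3}+1$, we find a non-zero common left multiple of all the $\mathcal Q_S$, of order at most $m^C$. Apply it to the equation. Since $P_{I^0}|_Z$ is a local isomorphism, the order of $\Lcal_{I^0}$ increases by exactly the order of this operator. The other orders increase by no more. We arrive at
\begin{equation}\label{eq:dominant}
\sum_{I\text{ balanced}}\Lcal_If=0\quad\text{on }Z,\qquad\text{for all } f\in\mathcal R,
\end{equation}
where $\Lcal_{I^0}$ has order $r$ with $1\le r\le m^C$, and every other $\Lcal_I$ has order less than $r$.

\smallskip\noindent
\emph{Step 4: counting the solutions.}
If $a=x+x'$ and $b=x^3+x'^3$, then $xx'=(a^3-b)/(3a)$. So $x^j+x'^j$ is a rational function $\phi_j(a,b)$. The function $\zeta_j=\sum_i\phi_j(a_i,b_i)$ satisfies $\zeta_j\circ P_I=p_j$ on $Z$ for every balanced $I$.

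The differentials of $p_1,\dots,p_{2m}$ span the cotangent spaces of $Z$. We can therefore choose a linear combination $\zeta$ of $\zeta_1,\dots,\zeta_{2m}$ such that the symbol of $\Lcal_{I^0}$, evaluated at $d\zeta$, is not identically zero. Write $\zeta=\zeta'/\zeta''$ with $\zeta''=\prod_ia_i^m$. Then $\zeta'$ and $\zeta''$ are symmetric polynomials of degree at most $3m^2$, and neither vanishes identically on $B$.

Put $\ell=\lfloor\mu/m^3\rfloor$. Let $U$ be the space of restrictions to $B$ of the symmetric polynomials of degree at most $n+2e+3m^2\ell$ in $a$ and at most $g+3m^2\ell$ in $b$. Homogenizing with $\sum a_i$ and $\sum b_i$, and using Lemma~\ref{lem:count}(a), we get
\[
\dim U\le T_m(g+3m^2\ell+m^2,\ n+2e+3m^2\ell+m)\le \big(1+O(1/m)\big)^{2e}\,T=O(T).
\]
For $F\in U$ and $\tau\in\Z$ define
\[
\Psi_\tau(F)=(\zeta\circ P_{I^0})^{\tau}\sum_{I\text{ balanced}}\Lcal_I\big(\zeta^{-\tau}(\zeta'')^{-\ell}F\big)\in\mathcal K .
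\]
Because $\zeta\circ P_I$ does not depend on $I$, the linear map $\Psi_\tau:U\to\mathcal K$ is a polynomial in $\tau$ of degree $r$. Its leading coefficient comes from $I^0$ alone, and sends $F$ to a fixed non-zero element of $\mathcal K$ times $F\circ P_{I^0}$. This coefficient is therefore injective. Composing $\Psi_\tau$ with a $\C$-linear left inverse of it gives an endomorphism of $U$ whose determinant is a monic polynomial in $\tau$ of degree $r\dim U$.

For $\tau=0,1,\dots,\ell$, equation \eqref{eq:dominant} shows that $\Psi_\tau$ kills the subspace $(\zeta')^{\tau}(\zeta'')^{\ell-\tau}\mathcal R$ of $U$. This subspace has dimension $\dim\mathcal R$, since a bihomogeneous polynomial of given bidegree is determined by its restriction to $B$. So the determinant vanishes to order at least $\dim\mathcal R$ at each of these $\ell+1$ points. Hence
\[
\dim\mathcal R\le\frac{r\dim U}{\ell+1}\le\frac{m^CT}{\mu}.\qedhere
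\]
\end{proof}

\section{The asymptotic behaviour of the rank}\label{sec:asymptotic}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We assume that $N\ge m^{2A}$, with $A$ sufficiently large.

For the lower bound, use Proposition~\ref{prop:lopsided} if $\mu\le\sqrt N$, and Proposition~\ref{prop:balanced} otherwise. In both cases
\[
\rank\kappa_e(\Mgn)\ge\varrho\ge T\big(1-m^C/\sqrt N\big).
\]

For the upper bound put $X=(g+1)(n+1)$, and note that $X>N$. In Lemma~\ref{lem:decomposition}, collect the terms for which $G$ has first Betti number $b$ and $\sum j_v=j$. These graphs have $V=m-b-j$ vertices, total genus $g-b$ on the vertices, and total valence $n+2(e-j)$. We apply Lemma~\ref{lem:count}(a), adding $V^2$ to the genus if $g\ge n$ and to the valence otherwise. It shows that the number of their types is at most $(1+O(e^3/N))\,T_V(g,n+2e)$; the case $V=1$ is trivial. For $1\le V\le e$,
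\[
\frac{T_V(g,n+2e)}{T_{V+1}(g,n+2e)}=\frac{(V+1)V^2}{(g+V)(n+2e-V)}\le\frac{m^3}{X}.
\]
So the number of types is at most $(1+O(e^3/N))\,T\,(m^3/X)^{b+j}$.

For each type there are at most $m^j$ choices of the $j_v$. Every vertex has $g_v\le g$ and $n_v\le n+2e$. Theorem~\ref{thm:primitive} thus gives
\[
\prod_v\dim I_{j_v}(g_v,n_v)\le m^{Cj}(\mu+1)^j(g+1)^{j-\lceil j/8\rceil}\le m^{Cj}X^jN^{-\lceil j/8\rceil}.
\]
The last inequality is seen by treating the cases $g\ge n$ and $g<n$ separately. Altogether
\[
\rank\kappa_e(\Mgn)\le\Big(1+O\Big(\frac{e^3}N\Big)\Big)\,T\sum_{b,j\ge0}\Big(\frac{m^3}{N}\Big)^b\frac{m^{Cj}}{N^{\lceil j/8\rceil}}\le T\Big(1+\frac{m^{C}}{N}\Big).
\]
The constants $C$ do not depend on $A$ once $A$ is large, and the theorem follows.
\end{proof}

\begin{remark}\label{rem:range}
For $g=0$ the rank of $\kappa_e(\Mbar_{0,n})$ is the number of partitions of $d=n-3-e$ into at most $e+1$ parts \cite{P}. Count these as $S_{e+1}$-orbits by Burnside's formula, and keep only the identity and the transpositions. For $e\ge2$ the rank is then at least
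\[
\frac1{(e+1)!}\left(\binom{d+e}{e}+\frac12\binom{e+1}2\binom{d+e-1}{e-1}\right)\ge T\Big(1+\frac{e^3}{4n}\Big)\Big(1-O\Big(\frac{e^2}n\Big)\Big).
\]
So the rank is not asymptotic to $T$ when $e$ is of order $n^{1/3}$. Any exponent $c$ for which the asymptotic formula holds throughout $e\le(g+n)^c$ must be less than $1/3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABDKS} A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, A new spin on polynomial relations among kappa classes, arXiv:2508.17865.

\bibitem{AC1} E. Arbarello, M. Cornalba, Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves, \emph{J. Algebraic Geom.} \textbf{5} (1996), 705--749.

\bibitem{AC2} E. Arbarello, M. Cornalba, Calculating cohomology groups of moduli spaces of curves via algebraic geometry, \emph{Publ. Math. IH\'ES} \textbf{88} (1998), 97--127.

\bibitem{BDY} M. Bertola, B. Dubrovin, D. Yang, Correlation functions of the KdV hierarchy and applications to intersection numbers over $\Mgn$, \emph{Physica D} \textbf{327} (2016), 30--57.

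\bibitem{BS} S. Bloch, V. Srinivas, Remarks on correspondences and algebraic cycles, \emph{Amer. J. Math.} \textbf{105} (1983), 1235--1253.

\bibitem{CL} S. Canning, H. Larson, On the Chow and cohomology rings of moduli spaces of stable curves, \emph{J. Eur. Math. Soc.}; arXiv:2208.02357.

\bibitem{CJ} E. Clader, F. Janda, Pixton's double ramification cycle relations, \emph{Geom. Topol.} \textbf{22} (2018), 1069--1108.

\bibitem{ES1} E. Eftekhary, I. Setayesh, On the structure of the kappa-ring, arXiv:1207.2380.

\bibitem{ES2} E. Eftekhary, I. Setayesh, On the kappa ring of $\Mgn$, arXiv:1307.2754.

\bibitem{EM} B. Eynard, D. Mitsios, A new formula for intersection numbers, arXiv:2212.04256.

\bibitem{F} C. Faber, A conjectural description of the tautological ring of the moduli space of curves, \emph{Moduli of curves and abelian varieties}, Aspects Math., Vieweg, 1999, 109--129.

\bibitem{FP} C. Faber, R. Pandharipande, Relative maps and tautological classes, \emph{J. Eur. Math. Soc.} \textbf{7} (2005), 13--49.

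\bibitem{GP} T. Graber, R. Pandharipande, Constructions of nontautological classes on moduli spaces of curves, \emph{Michigan Math. J.} \textbf{51} (2003), 93--109.

\bibitem{GV} T. Graber, R. Vakil, On the tautological ring of $\Mgn$, \emph{Turkish J. Math.} \textbf{25} (2001), 237--243.

\bibitem{KN} M. Kazarian, P. Norbury, Polynomial relations among kappa classes on the moduli space of curves, arXiv:2112.11672.

\bibitem{Keel} S. Keel, Intersection theory of moduli space of stable $n$-pointed curves of genus zero, \emph{Trans. Amer. Math. Soc.} \textbf{330} (1992), 545--574.

\bibitem{P} R. Pandharipande, The $\kappa$ ring of the moduli of curves of compact type, \emph{Acta Math.} \textbf{208} (2012), 335--388.

\bibitem{Pet} D. Petersen, The structure of the tautological ring in genus one, \emph{Duke Math. J.} \textbf{163} (2014), 777--793.

\bibitem{Voe} V. Voevodsky, A nilpotence theorem for cycles algebraically equivalent to zero, \emph{Internat. Math. Res. Notices} (1995), 187--198.

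\bibitem{Voi} C. Voisin, Remarks on zero-cycles of self-products of varieties, \emph{Moduli of vector bundles}, Lecture Notes in Pure and Appl. Math. \textbf{179}, Dekker, 1996, 265--285.

\bibitem{Yuz} S. Yuzvinsky, Cohomology bases for the De Concini--Procesi models of hyperplane arrangements and sums over trees, \emph{Invent. Math.} \textbf{127} (1997), 319--335.

\end{thebibliography}
\end{document}
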